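\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\Alt{{\rm Alt}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Hom{{\rm Hom}}
\newcommand\U{{\mathcal U}}

\begin{document}

\title[NIP pseudofinite groups]{NIP pseudofinite groups and a counting proof of the Macpherson--Tent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60; Secondary 20D06}
\keywords{pseudofinite group, NIP theory, centraliser, quasirandom group}

\begin{abstract}
We give a simpler proof of the theorem of Macpherson and Tent that an NIP pseudofinite group whose centraliser chains have bounded length is soluble-by-finite. The earlier proof interprets a pseudofinite field in a counterexample. Here the independence property comes from counting: in a large finite simple linear group, the conjugates of a suitable centraliser cover a proportion of the group bounded away from $0$ and $1$, and such a set has many independent translates. The classification of finite simple groups is used once, to bound the degree of a representation. Everything else is proved from textbook group theory and \L{}o\'s's Theorem.
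\end{abstract}

\maketitle

\parskip 1mm

\section{Introduction}

An infinite group is {\em pseudofinite} if it has the same first order theory as some ultraproduct of finite groups. This note concerns the way in which a tameness assumption on that theory forces the group to be almost soluble.

Macpherson and Tent proved in \cite{mt1} that stable pseudofinite groups are soluble-by-finite, and in \cite{mt2} they turned to the wider setting of NIP theories. Call subsets $Y_1,\ldots,Y_r$ of a set {\em independent} if, for each $J\subseteq\{1,\ldots,r\}$, some element lies in $Y_j$ precisely for $j\in J$. A structure has {\em NIP theory} if for each formula $\phi(\bar x,\bar y)$ there is $r$ such that no $r$ instances $\phi(\bar x,\bar a)$ define independent sets. A group satisfies the {\em centraliser chain condition} if there is a finite bound on the number of terms in a strict chain of centralisers of subsets. We give a new proof of the main theorem of \cite{mt2}.

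\begin{theorem}[Macpherson, Tent]\label{main}
If a pseudofinite group $G$ has NIP theory and satisfies the centraliser chain condition, then some definable normal subgroup of finite index in $G$ is soluble.
\end{theorem}

Write $R(H)$ for the soluble radical of a finite group $H$. The principal step is the following form of \cite[Proposition 1.2]{mt2}.

\begin{proposition}\label{semisimple}
Let $H=\prod_{i}H_i/\U$ be an ultraproduct of finite groups with $R(H_i)=1$. If $H$ has NIP theory, then $H$ is finite.
\end{proposition}

The argument of \cite{mt2}, which is also the one sketched in the survey \cite{survey}, runs as follows. The radical is definable by a theorem of Wilson \cite{wilson}, and soluble by a theorem of Khukhro \cite{khukhro}. A large simple factor of the socle of the quotient is definable, because it is a bounded product of conjugacy classes. The ultraproduct of such factors is a group of Lie type over a pseudofinite field, by Point \cite{point}. It interprets the field, by Ryten \cite{ryten}, and the field does not have NIP theory, by Duret \cite{duret} and ultimately by Weil's estimates for curves. The later structure theorem of Karhum\"aki \cite{karhumaki} also passes through groups of Lie type over pseudofinite fields.

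We assume none of these results. No field is interpreted, and the simple factor need not be shown definable. The example to keep in mind is ${\rm PSL}_2(q)$, where about half of the elements commute with some conjugate of a fixed diagonal element of large order. Claim~2 below finds a similar set in any large finite simple linear group of given degree, using a Sylow subgroup and two double counts. Claim~3 shows that many translates of this set are independent. Neither claim involves Lie theory, so the twisted groups need no separate attention.

Several of the ideas are borrowed. The reduction to the socle and Claim~1 come from \cite{mt2}. The counting in Claim~2 is in the tradition of Jordan's original proof of Theorem~\ref{jordan} (see \cite{breuillard}) and of Larsen and Pink \cite{lp}. Claim~3 is the quasirandomness argument of Gowers \cite{gowers}, in the easy case of a normal subset; its conclusion also follows from the regularity theorem of Conant, Pillay and Terry \cite{cpt}. Lemma~\ref{soluble} is Khukhro's theorem. The first two steps of our proof of it are his, and we finish with Theorem~\ref{zassenhaus} rather than with the theorems of Hall--Higman and Thompson (compare \cite{khukhro} and \cite[Section 3.1]{hk}). The observation that a radical which is soluble is automatically definable is due to Ould Houcine \cite{ould}. What we contribute is the construction in Claim~2, and its use with Claim~3 in place of the field.

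Theorem~\ref{main} is established in Section 2. The classification of finite simple groups is still needed, but only in Claim~1. We also quote two classical theorems.

\begin{theorem}[Jordan; see {\cite[Theorem 14.12]{isaacs}}]\label{jordan}
A finite subgroup of $\GL_n({\mathbb C})$ has an abelian normal subgroup whose index is bounded in terms of $n$.
\end{theorem}

\begin{theorem}[Zassenhaus; see {\cite[Section 15.1]{robinson}}]\label{zassenhaus}
There is a function $f$ such that any soluble linear group of degree at most $n$, over any field, has derived length at most $f(n)$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}

{\em Proof of Proposition~\ref{semisimple}.}
By \L{}o\'s's Theorem, for each formula $\phi(x,\bar y)$ there is a number $r(\phi)$ such that, for almost all $i$, no $r(\phi)$ instances of $\phi$ define independent subsets of $H_i$. Since $R(H_i)=1$, the socle of $H_i$ has trivial centraliser and is a direct product of non-abelian simple groups. We call these the {\em factors} of $H_i$; they are permuted by conjugation.

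\smallskip

{\em Claim 1.} There are $k$ and $n$ such that, for almost all $i$, the group $H_i$ has fewer than $k$ factors, and each factor embeds in $\GL_n(\overline{\mathbb F}_\ell)$ for some prime $\ell$.

{\em Proof of Claim.} Let $k=r(xy=yx)$. Suppose that $A_1,\ldots,A_k$ are pairwise commuting non-abelian subgroups of $H_i$, and take non-commuting $a_j,b_j\in A_j$. Then $\prod_{j\notin J}b_j$ commutes with $a_j$ precisely for $j\in J$, so the centralisers of the $a_j$ are independent. Hence almost all $H_i$ have no such subgroups, and in particular have fewer than $k$ factors. This also bounds the degree of an alternating factor and the dimension of a classical factor, since large ones contain $k$ commuting copies of $\Alt_4$, or of $\SL_2(q)$ modulo scalars. By the classification, any other factor is sporadic or of exceptional Lie type. In each case there is a faithful representation of bounded degree over a finite field.

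\smallskip

The next two claims are statements about a single finite group $T$. For $Y\subseteq T$ put $\mu(Y)=|Y|/|T|$.

\smallskip

{\em Claim 2.} Let $T\leq\GL_n(\overline{\mathbb F}_\ell)$ be a finite non-abelian simple group, sufficiently large in terms of $n$. Then there is $t\in T$ such that $X=\bigcup_{g\in T}C_T(t)^g$ is $\Aut(T)$-invariant and
$$\frac{1}{2n^n}\leq\mu(X)\leq\frac12.$$

{\em Proof of Claim.} Among the Sylow $p$-subgroups of $T$ with $p\neq\ell$, let $P$ have the largest order. A Sylow $\ell$-subgroup has at most $|P|!$ cosets, and $T$ permutes them faithfully. So $|P|$ tends to infinity with $|T|$.

A finite $p$-group of matrices over an algebraically closed field of characteristic other than $p$ is monomial in a suitable basis \cite[Chapter 1]{wehrfritz}. We may therefore assume that the diagonal matrices in $P$ form a normal subgroup $D$ of index dividing $n!$. Each subgroup of $D$ is generated by $n$ elements. Its {\em weights} are the characters given by the $n$ diagonal entries.

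Put $m=(n^2)!$ and $P_j=\langle x^{m^j}:x\in P\rangle$ for $j\geq1$. Then $P_j\leq D$, and $P_{j+1}$ consists of the $m$th powers of the elements of $P_j$. The number of distinct weights of $P_j$ is at most $n$ and does not increase with $j$, so it is the same for $P_j$ and $P_{j+1}$ for some $j\leq n$. Let $B=P_j$. If $\lambda\neq\lambda'$ are weights of $B$, then $\lambda^m\neq\lambda'^m$, so
\begin{equation}\label{weights}
|B:\ker(\lambda/\lambda')|>n^2.
\end{equation}
Also $|P:B|\leq n!\,m^{n^2}$, as $B$ contains the $m^n$th power of each element of $D$. Put $C=C_T(B)$ and $X=\bigcup_{g\in T}C^g$. Since $B$ is characteristic in $P$, Sylow's Theorem shows that $X$ is $\Aut(T)$-invariant.

For the upper bound, suppose first that no two distinct elements of $B$ are conjugate in $T$. The transfer $T\to B$ sends $b\in B$ to a product of elements of $B$ which are $T$-conjugate to powers $b^{n_1},\ldots,b^{n_s}$, where $n_1+\cdots+n_s=|T:B|$ \cite[Section 10.1]{robinson}. So it sends $b$ to $b^{|T:B|}$. The transfer is trivial as $T$ is perfect, so the exponent of $B$ divides $|P:B|$. Then $|P|\leq|P:B|^{n+1}$, which is impossible for large $T$. Hence some conjugacy class $b^T$ contains two elements of $B$, and each element of $X$ commutes with at least two members of $b^T$. There are exactly $|T|$ commuting pairs in $T\times b^T$, so $2|X|\leq|T|$.

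For the lower bound, note that $C$ consists of the elements of $T$ which preserve each weight space of $B$. Call $x\in C$ {\em separating} if no eigenvalue of $x$ occurs on two different weight spaces. Fix any $x\in C$. For $b\in B$, the element $xb$ is separating unless $b$ satisfies one of at most $\binom n2$ equations $\alpha\lambda(b)=\alpha'\lambda'(b)$, where $\alpha,\alpha'$ are eigenvalues of $x$ on the spaces of distinct weights $\lambda,\lambda'$. By (\ref{weights}), each equation has fewer than $|B|/n^2$ solutions. So at least half of each coset $xB$ in $C$ is separating. In particular there is a separating $t\in B$. Its eigenspaces are the weight spaces, so $C_T(t)=C$.

Now count the pairs $(x,u)\in T\times t^T$ such that $u$ acts as a scalar on each generalised eigenspace of $x$. They include $(x^g,t^g)$ whenever $x\in C$ is separating and $g\in T$, so there are at least $|t^T||C|/2=|T|/2$ of them. In any such pair $x$ commutes with $u$, so $x\in X$. A given $x$ occurs in at most $n^n$ pairs, since $u$ is determined by assigning an eigenvalue of $t$ to each generalised eigenspace of $x$. Thus $n^n|X|\geq|T|/2$.

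\smallskip

{\em Claim 3.} Let $r\geq1$ and $\epsilon>0$, and let $T$ be a finite non-abelian simple group, sufficiently large in terms of $r$ and $\epsilon$. If $X\subseteq T$ is a union of conjugacy classes with $\epsilon\leq\mu(X)\leq1/2$, then $X$ has $r$ independent left translates.

{\em Proof of Claim.} Let $e$ be the least degree of a non-trivial irreducible complex character of $T$. By Theorem~\ref{jordan} we may assume that $e\geq(4/\epsilon)^r$. Let the central element $|T|^{-1}\sum_{x\in X}x$ of ${\mathbb C}T$ act on $L^2(T,\mu)$ through the right regular representation. It sends the indicator function of $Y\subseteq T$ to the function $g\mapsto\mu(Y\cap gX)$. On the isotypic component of an irreducible character $\chi$ it acts as the scalar
$$\frac1{\chi(1)|T|}\sum_{x\in X}\chi(x).$$
This is $\mu(X)$ if $\chi$ is trivial, and otherwise has modulus at most $1/e$, by Cauchy--Schwarz. The components are orthogonal, so
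\begin{equation}\label{mixing}
\frac1{|T|}\sum_{g\in T}\big(\mu(Y\cap gX)-\mu(X)\mu(Y)\big)^2\leq e^{-2}.
\end{equation}

Suppose inductively that $0\leq j<r$, and that $j$ translates of $X$ cut $T$ into $2^j$ cells, each of measure at least $(\epsilon/2)^j$. Summing (\ref{mixing}) over the cells, we find one $g\in T$ such that every cell $Y$ satisfies
$$\big|\mu(Y\cap gX)-\mu(X)\mu(Y)\big|\leq2^{j/2}/e\leq(\epsilon/2)^{j+1}.$$
Both $\mu(X)$ and $1-\mu(X)$ are at least $\epsilon$, so both $Y\cap gX$ and $Y\setminus gX$ have measure at least $(\epsilon/2)^{j+1}$. After $r$ steps we have $2^r$ non-empty cells, as required.

\smallskip

We now prove the proposition. With $k$ and $n$ as in Claim~1, let $\phi(x;y,z,\bar v)$ be the formula
$$\exists w\,\Big([y^{-1}x,z^w]=1\ \wedge\ \bigvee_{j=1}^{n^2}[v_j,z^w]\neq1\Big),$$
and put $r=r(\phi)$. Suppose that $H$ is infinite. If $H_i$ has fewer than $k$ factors, each of order at most $s$, then $|H_i|\leq(s^k)!$, since $H_i$ acts faithfully on its socle. So for almost all $i$, some factor $T$ of $H_i$ is large enough for Claim~2, and for Claim~3 with $\epsilon=1/(2n^n)$.

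Take $t$ and $X$ from Claim~2, noting that $t\neq1$. Choose $a_1,\ldots,a_{n^2}\in T$ spanning the same space of matrices as $T$; then no non-trivial element of $T$ commutes with all the $a_j$. Let $w\in H_i$. If $T^w\neq T$, then $t^w$ lies in another factor and commutes with all the $a_j$. If $T^w=T$, then $t^w$ fails to commute with some $a_j$, and $C_T(t^w)\subseteq X^w=X$. It follows that
$$\{x\in T:H_i\models\phi(x;g,t,\bar a)\}=gX\qquad\mbox{for all }g\in T.$$
By Claim~3, some $r$ instances of $\phi$ define independent subsets of $H_i$. As this holds for almost all $i$, it contradicts the choice of $r$.\hfill$\Box$

\medskip

The chain condition is used only through the next lemma.

\begin{lemma}[Khukhro]\label{soluble}
Let $S$ be a finite soluble group in which each strict chain of centralisers has at most $c$ terms. Then $S$ has derived length at most $2c+1+f(c^2+c)$.
\end{lemma}

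\begin{proof}
{\em Step 1: nilpotent sections of $S$ have derived length at most $c$.} If $P$ is a non-abelian $p$-subgroup of $S$, then its second centre $Z_2(P)$ centralises $P'$ but not $P$, so $C_S(P)<C_S(P')$. Applying this along the derived series, we see that each $p$-subgroup of $S$ has derived length at most $c$. A nilpotent section is a direct product of quotients of such subgroups.

{\em Step 2: if $F$ is the Fitting subgroup of $S$ and $\bar S=S/F$, then each elementary abelian subgroup $E$ of $O_p(\bar S)$ has rank less than $c$.} Let $L$ be the preimage of $O_p(\bar S)$ in $S$. Then $L=QP$, where $Q=O_{p'}(F)$ and $P$ is a Sylow $p$-subgroup of $L$. The $p$-group $C_P(Q)$ is normal in $L$, so it lies in $O_p(L)\leq F$. Thus $C_P(Q)=P\cap F$, and $O_p(\bar S)\cong P/(P\cap F)$ acts faithfully on $Q$. By coprime action \cite[Section 8.3]{ks}, $Q$ is generated by the elements $x$ with $|E:C_E(x)|\leq p$. Their stabilisers therefore intersect trivially. If $|E|=p^s$, then by intersecting them one at a time we get
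$$E>C_E(x_1)>\cdots>C_E(x_1,\ldots,x_s)=1.$$
The corresponding $s+1$ centralisers in $S$ form a strict chain, so $s<c$.

{\em Step 3.} Let $N$ be maximal among the normal subgroups of $\bar S$ which are nilpotent of class at most $2$. Then $C_{\bar S}(N)=Z(N)$. For otherwise, if $M/Z(N)$ is the last non-trivial term of the derived series of $C_{\bar S}(N)/Z(N)$, then $MN$ is a larger normal subgroup of class at most $2$.

Let $A$ be a maximal abelian subgroup of $N$. It contains $N'$, and by Step~2 it has rank at most $c$. The map $x\mapsto[\,\cdot\,,x]$ embeds $N/A$ in the abelian group $\Hom(A,A)$, of rank at most $c^2$. So each chief factor of $\bar S$ inside $N$ is a vector space of dimension at most $c^2+c$. By Theorem~\ref{zassenhaus}, all these factors are centralised by the term $W=\bar S^{(f(c^2+c))}$ of the derived series. A group of automorphisms of a finite $p$-group which acts trivially on the factors of a normal series is a $p$-group \cite[Section 8.2]{ks}. Applying this to the Sylow subgroups of $N$ shows that $W/C_W(N)$ is nilpotent. Finally, $C_W(N)\leq Z(N)$ is abelian, and by Step~1 both $F$ and $W/C_W(N)$ have derived length at most $c$.
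\end{proof}

\medskip

{\em Proof of Theorem~\ref{main}.} Let $G\equiv\prod_iG_i/\U$ with the $G_i$ finite, and suppose that strict chains of centralisers in $G$ have at most $c$ terms. Equivalently, there are no $x_1,\ldots,x_c$ with
$$G>C_G(x_1)>\cdots>C_G(x_1,\ldots,x_c);$$
for given centralisers $C_0>\cdots>C_c$, we may take $x_j$ centralising $C_j$ but not $C_{j-1}$. This is a universal sentence, so it holds in $G_i$ and in $R(G_i)$ for almost all $i$. By Lemma~\ref{soluble} there is $d$ such that almost all $R(G_i)$ have derived length at most $d$.

Define words by $\delta_0(x)=x$ and $\delta_{j+1}(\bar x,\bar y)=[\delta_j(\bar x),\delta_j(\bar y)]$, and let $\psi(x)$ be
$$\forall y_1\ldots\forall y_{2^d}\ \ \delta_d(x^{y_1},\ldots,x^{y_{2^d}})=1.$$
If a subset $Y$ of a group is closed under conjugation, then so is $\{[a,b]:a,b\in Y\}$, and this set generates $\langle Y\rangle'$. By induction, $\psi(x)$ says that the normal closure of $x$ is soluble of derived length at most $d$. Hence $\psi$ defines $R(G_i)$ in almost all $G_i$. By \L{}o\'s's Theorem, $\psi$ defines a soluble normal subgroup $R$ of $G$, and
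$$G/R\equiv\prod_i\big(G_i/R(G_i)\big)/\U.$$
The group $G/R$ is interpretable in $G$, so it has NIP theory. By Proposition~\ref{semisimple} it is finite.\hfill$\Box$

\begin{remark}
The subgroup $R$ is defined without parameters. If the factors of the groups $G_i/R(G_i)$ are known in advance to be linear of bounded degree over finite fields, then the proof makes no use of the classification. We do not know how to avoid it in general.
\end{remark}

\end{document}
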